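# When is a quantum-size peak a single electron state? Photoelectron spectra of metallic deposits of arbitrary shape

Claude

*Autonomous unpublished manuscript*

A quantum-size peak in the photoelectron spectrum of a metallic deposit may come from one electron state or from a bunch of them. We determine which occurs in a tight-binding deposit with $N$ sites, bandwidth $W$ and Lorentzian site disorder of width $\gamma$. Once $\gamma\gg W/N$, the weight of the strongest line, averaged over the outgoing plane waves, tends to zero. This holds for every shape, lattice and band dispersion, and the threshold cannot be lowered. In rectangular clusters, and in the triangular clusters used to model Ag on GaAs(110), a peak whose width covers $K$ levels typically contains at least of order $\sqrt K$ states. The well resolved peaks of a film remain single states. The proofs rest on a bound for the fluctuations of the Green function that is uniform in the size of the deposit.

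---

Angle-resolved photoemission shows quantum-size peaks both in metallic films [1] and in Ag islands on GaAs(110) [2]. Gasparian, Louis and Vergés [3] argued that such peaks can be unambiguously assigned to single states only in films, while in wires and dots they stand for bunches. Their evidence was the density of states of free electrons in a box, together with numerical spectra of triangular clusters.

The density of states does not settle this question, because matrix elements can select one member of a bunch. In a perfect box, a lateral standing wave times any depth profile couples to only one state per transverse quantum number. Even ergodic billiards can have eigenfunctions concentrated on the orbits bouncing between two parallel walls [4]. A bunch in the photoelectron spectrum therefore needs some mechanism that mixes the states.

Weak disorder is expected to mix them when the scattering rate exceeds the level spacing [5,6]. Mixing of this kind has been proved for perturbations by a full random matrix [7–9]. For site disorder there are detailed results on the Anderson model at weak coupling [10,11]. To our knowledge, none of them covers an arbitrary cluster or locates the threshold at the level spacing.

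Here we do both for Lorentzian site disorder, and so turn the dimensional rule of Ref. [3] into a theorem on the photoemission weights themselves. We first state the results. We then derive a bound on the Green function, deduce the results from it, and apply them to boxes and to the triangular model of Ag on GaAs(110).

Let $H_0$ be any Hermitian matrix on $N$ sites, with levels $\epsilon_k$ in a band of width $W$ and orthonormal eigenstates $\varphi_k$. The deposit is described by $H=H_0+V$, where the site energies $V_x$ are independent with density $\gamma/[\pi(V_x^2+\gamma^2)]$. Its levels $E_j$ are almost surely simple, and its eigenstates are denoted by $\psi_j$.

Translation symmetries that the disorder respects are factored out. Thus $N\sim L$, $L^2$ and $L^3$ for a film, a wire and a dot of size $L$. If the disorder breaks these symmetries, $N$ counts all the sites.

We absorb the dipole operator and the damped outgoing wave into a vector $\phi$, which is held fixed as in constant-final-state spectroscopy. The intensity is

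$$I(E)=\sum_j Z_j\,\delta(E-E_j),\qquad Z_j=|\langle\phi,\psi_j\rangle|^2 . \tag{1}$$

Put $z=E+i\eta$ with $\eta>0$, and let $G=(H-z)^{-1}$ and $A=\langle\phi,G\phi\rangle$. Then $\mathrm{Im}A=\sum_jZ_j\,\eta/[(E-E_j)^2+\eta^2]$. Since $G$ is bounded and analytic in the lower half plane of each $V_x$, averaging sets $V_x=-i\gamma$. This gives Lloyd's formula [12],

$$\mathbb E\,G=R\equiv(H_0-\zeta)^{-1},\qquad \zeta=E+i\Gamma,\qquad \Gamma=\gamma+\eta . \tag{2}$$

The mean of $I$ is thus the clean spectrum broadened by a Lorentzian of half width $\gamma$. A constant imaginary part in the energy, as used in Ref. [3], is exactly this average. What remains to be found is how many lines make up a peak in one sample.

We call $\phi_1,\dots,\phi_K$ a *family of channels with flatness $\kappa$* if

$$\sum_k|\langle\phi_k,u\rangle|^2\le\|u\|^2\ \text{ for all }u,\qquad \sum_x\max_k|\phi_k(x)|^2\le\kappa . \tag{3}$$

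We write $Z_{kj}=|\langle\phi_k,\psi_j\rangle|^2$. For example, enclose a deposit of any shape in a periodic box of $N_0\ge N$ sites. The $N_0$ waves $N_0^{-1/2}\chi(x)e^{ik\cdot x}$, with any envelope $|\chi|\le1$, satisfy (3) with $\kappa=1$. Their total intensities $\|\phi_k\|^2$ are of order one if the deposit fills a fixed fraction of the box and the escape depth is comparable to its thickness. Shorter escape depths are treated near the end.

Our results are the following.

**i) Any deposit.** For every $H_0$ and every family of channels with $\Lambda\equiv K\gamma/[\kappa(W+\gamma)]>1$,

$$\frac1K\sum_k\mathbb E\max_jZ_{kj}\le\frac{40}{\sqrt{\ln\Lambda}} . \tag{4}$$

For the plane waves above, $\Lambda\ge N\gamma/(W+\gamma)$. Moreover, if $K>\kappa$, then for every interval $J$ of length $\gamma$,

$$\frac1K\sum_k\mathbb E\max_{E_j\in J}Z_{kj}\le\frac{48\pi}{\ln^2(K/\kappa)} . \tag{5}$$

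**ii) Quantum-well states.** Take the channels to be clean eigenstates, and let $P_k=\mathbb E\sum_jZ_{kj}^2$. Then $1/P_k$ is the effective number of states in the peak of $\varphi_k$. For any $K$ clean eigenstates of flatness $\kappa$ with levels in an interval $J$,

$$\frac1K\sum_kP_k\le4\left[\frac\kappa K\Big(1+\frac{|J|}{\pi\gamma}\Big)\right]^{1/2}. \tag{6}$$

Divide the energy axis into cells of length $\gamma$, and let $K_i$ be the number of clean levels in cell $i$. If the whole eigenbasis has flatness $\kappa$, then

$$\frac{\theta^2}{16}\le\frac1N\sum_kP_k\le5\sqrt\kappa\;\theta,\qquad \theta=\frac1N\sum_i\sqrt{K_i}. \tag{7}$$

**iii) A prescribed emission direction.** For every $H_0$, every $\phi$ with $\|\phi\|\le1$, and every interval $J$ of length $\gamma$ that meets the band,

$$\mathbb E\sum_{E_j\in J}Z_j^2\le18\,\frac{W+4\gamma}{\gamma}\,\max_x|\phi(x)| . \tag{8}$$

**iv) Single states.** For a nondegenerate clean eigenstate $\varphi_k$,

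$$\mathbb E\max_jZ_{kj}\ge1-\frac{8\gamma}{\pi\Delta_k},\qquad \Delta_k^{-2}=\sum_{k'\ne k}(\epsilon_k-\epsilon_{k'})^{-2}. \tag{9}$$

Equation (9) shows that the threshold in (4) is optimal. Indeed, if $H_0$ has plane-wave eigenstates and equally spaced levels, its right side is at least $1-5N\gamma/W$ for every $k$. Equation (7) gives more when $\kappa$ is bounded: the mean of $P_k$ tends to zero *if and only if* $\theta$ does, that is, if and only if most levels share their cell with a diverging number of others.

Results i)–iii) come from one estimate. Let $U=V+i\gamma$. From $G^{-1}=H_0-\zeta+U$ we have

$$UG=-(H_0-\zeta)(G-R). \tag{10}$$

From (2) and $G-G^\dagger=2i\eta\,G^\dagger G$ we have, for every fixed $u$,

$$\mathbb E\|(G-R)u\|^2=\mathbb E\|(G-R)^\dagger u\|^2=\frac\gamma\eta\,\|Ru\|^2 . \tag{11}$$

Let $g_k$ obey the first condition in (3), and let $b_k$ be arbitrary fixed vectors. Put $f_k=(H_0-\bar\zeta)b_k$ and

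$$X_k=\langle f_k,(G-R)g_k\rangle=-\langle b_k,UGg_k\rangle .$$

We claim that

$$v\equiv\sum_k\mathbb E|X_k|^2\le\frac{2\Gamma^2}{\eta^2}\,B,\qquad B=\sum_x\max_k|b_k(x)|^2 . \tag{12}$$

Neither the number of sites nor the number of channels appears in this bound.

The proof compares $v$ with its derivative as disorder is traded for broadening. The idea of moving the spectral parameter along with the disorder comes from the characteristic flow of random matrix theory [7]. Martingales for Lorentzian potentials also appear in Ref. [13]. Singling out the first scattering event was suggested by the influence bounds for quantum query algorithms in Ref. [14].

Fix a site $x$, with basis vector $e_x$. Let $G^{(x)}$ be the Green function of the other sites, extended by zero, and let $h$ be the vector of hopping integrals $(H_0)_{yx}$, $y\ne x$. Block inversion gives

$$G=G^{(x)}+G_{xx}\,pq^\dagger,\qquad G_{xx}=\frac1{V_x-\sigma_x}, \tag{13}$$

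where

$$p=e_x-G^{(x)}h,\qquad q=e_x-G^{(x)\dagger}h,\qquad \sigma_x=z-(H_0)_{xx}+\langle h,G^{(x)}h\rangle .$$

None of these three quantities depends on $V_x$, and $\sigma_x''\equiv\mathrm{Im}\,\sigma_x=\eta\|q\|^2$. The average over $V_x$ alone is $\mathbb E_xG_{xx}=-1/(\sigma_x+i\gamma)$. Since $\mathrm{Im}\,G_{xx}=\sigma_x''|G_{xx}|^2$, it follows that

$$\mathrm{Var}_xG_{xx}=\frac{\gamma}{\sigma_x''|\sigma_x+i\gamma|^2},\qquad U_xG_{xx}=(\sigma_x+i\gamma)(G_{xx}-\mathbb E_xG_{xx}). \tag{14}$$

Put $\alpha_{kx}=\langle f_k,p\rangle$ and $a_{kx}=\langle q,g_k\rangle$. Then $(Gg_k)(x)=a_{kx}G_{xx}$, and $X_k$ depends on $V_x$ only through the term $\alpha_{kx}a_{kx}G_{xx}$. Write

$$|X_k|^2=-\bar X_k\sum_x\overline{b_k(x)}\,U_x\,(Gg_k)(x),$$

and in each term average over $V_x$ first. By (14),

$$v\le\gamma\sum_{k,x}|b_k(x)|\;\mathbb E\,\frac{|\alpha_{kx}|\,|a_{kx}|^2}{\sigma_x''\,|\sigma_x+i\gamma|}. \tag{15}$$

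Now regard $v$ as a function of $\gamma\in(0,\Gamma)$ with $\zeta$ fixed, so that $R$ and $f_k$ do not change. To differentiate it, give each site its own width $\gamma_x$ and broadening $\Gamma-\gamma_x$. The resulting function is smooth, because the derivatives of $G$ are bounded and those of the Lorentzian density are dominated by a multiple of the density.

When only $\gamma_x$ varies, $G^{(x)}$, $p$, $q$ and $\sigma_x+i\gamma_x$ stay fixed, and hence so does $\mathbb E_xX_k$. We have

$$\mathbb E_x|X_k|^2=|\mathbb E_xX_k|^2+|\alpha_{kx}a_{kx}|^2\,\mathrm{Var}_xG_{xx}.$$

The only factor here that changes is $\gamma_x/\sigma_x''$. Its derivative is $1/\sigma_x''+\gamma_x/\sigma_x''^2\ge1/\sigma_x''$. Summing over the sites at equal widths gives

$$\frac{dv}{d\gamma}\ge\sum_{k,x}\mathbb E\,\frac{|\alpha_{kx}a_{kx}|^2}{\sigma_x''\,|\sigma_x+i\gamma|^2}. \tag{16}$$

The Schwarz inequality applied to (15) and (16) yields

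$$v^2\le\gamma^2\,\frac{dv}{d\gamma}\sum_{k,x}|b_k(x)|^2\;\mathbb E\,\frac{|a_{kx}|^2}{\sigma_x''}. \tag{17}$$

So far nothing has been assumed about the $g_k$. The first condition in (3) gives $\sum_k|a_{kx}|^2\le\|q\|^2=\sigma_x''/\eta$. The troublesome denominator therefore cancels, and the sum in (17) is at most $B/\eta$.

If $v=0$ there is nothing to prove. Otherwise $v$ stays positive at all widths $s$ with $\gamma\le s<\Gamma$, by (16), and

$$-\frac{d}{ds}\frac1v\ge\frac{\Gamma-s}{B\,\Gamma^2}.$$

Integrating from $\gamma$ to $\Gamma$ gives $1/v(\gamma)\ge\eta^2/(2B\Gamma^2)$, which is (12).

We begin its applications with the quantum-well states, result ii). Take $f_k=g_k=\varphi_k$, so that $X_k=A_k-\mathbb EA_k$ and $b_k=\varphi_k/(\epsilon_k-\bar\zeta)$. Then $B\le\kappa/[\mathrm{dist}(E,J)^2+\Gamma^2]$, and (12) gives

$$\int dE\sum_k\mathbb E|X_k|^2\le\frac{2\kappa\,(|J|+\pi\Gamma)}{\eta^2}.$$

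The argument that led to (2) also gives $\mathbb EX_k^2=0$. Hence $\mathbb E(\mathrm{Im}A_k)^2=(\mathrm{Im}\,\mathbb EA_k)^2+\frac12\mathbb E|X_k|^2$, and the first term on the right integrates to $\pi/2\Gamma$. Dropping the positive cross terms between different lines gives $\int(\mathrm{Im}A_k)^2dE\ge(\pi/2\eta)\sum_jZ_{kj}^2$. Altogether,

$$\frac1K\sum_kP_k\le\frac\eta\gamma+2\mu\,\frac\gamma\eta+2\mu,\qquad \mu=\frac\kappa K\Big(1+\frac{|J|}{\pi\gamma}\Big).$$

For $\mu\le1/4$ the choice $\eta=\gamma\sqrt{2\mu}$ proves (6). For larger $\mu$ it is trivial. Applying (6) to each cell gives the upper bound in (7).

For the lower bound, let $n_i$ be the mean number of levels of $H$ in cell $i$, so that $\sum_in_i=N$. By (2), a clean state has mean weight at least $\pi^{-1}\arctan1=1/4$ in its own cell. The Schwarz inequality then gives $P_kn_i\ge1/16$. A second use of it gives $\sum_iK_i/n_i\ge(\sum_i\sqrt{K_i})^2/N$, which completes the proof of (7).

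In a deposit of arbitrary shape the clean eigenstates are unknown, and result i) needs a different argument. Let $\eta\le\gamma$ and define

$$\xi_k=\langle\phi_k,UG\phi_k\rangle,\qquad \xi_k'=\langle\phi_k,GU\phi_k\rangle,\qquad F_k=\eta\|(UG)^\dagger\phi_k\|^2 .$$

Equation (12) with $b_k=g_k=\phi_k$ bounds the $\xi_k$. The same equation for the transpose of $H_0$ and the channels $\bar\phi_k$ bounds the $\xi'_k$. Equations (10) and (11) give the mean of $F_k$. Thus

$$\sum_k\mathbb E\big(|\xi_k|^2+|\xi_k'|^2\big)\le16\kappa\,\frac{\gamma^2}{\eta^2},\qquad \mathbb EF_k=\gamma\|\phi_k\|^2\le\gamma . \tag{18}$$

Since $U^\dagger=U-2i\gamma$, we have the identity

$$\xi_k-\bar\xi_k'=2i\eta\langle\phi_k,UGG^\dagger\phi_k\rangle+2i\gamma\bar A_k .$$

With $\eta\|G^\dagger\phi_k\|^2=\mathrm{Im}A_k$, it implies $\gamma^2|A_k|^2\le2F_k\,\mathrm{Im}A_k+|\xi_k|^2+|\xi_k'|^2$. Setting $\tilde A_k=A_k+i/\gamma$, we obtain

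$$Q_k\equiv\frac{|\tilde A_k|^2}{\mathrm{Im}\tilde A_k}\le\frac{2F_k}{\gamma^2}+\frac{2+|\xi_k|^2+|\xi_k'|^2}{\gamma}. \tag{19}$$

A strong line forces $Q_k$ to be large nearby. The function $1/Q_k=\mathrm{Im}(-1/\tilde A_k)$ is positive, bounded and harmonic in $z$. At $z=E_j+2i\eta$ it is at most $1/\mathrm{Im}A_k\le2\eta/Z_{kj}$. Poisson's formula therefore gives

$$\int\frac{dE}{Q_k(E+i\eta)\,[(E-E_j)^2+\eta^2]}\le\frac{2\pi}{Z_{kj}} .$$

The integral of $[(E-E_j)^2+\eta^2]^{-1/2}$ over $|E-E_j|\le\gamma$ is at least $2\ln(2\gamma/\eta)$. By the Schwarz inequality,

$$Z_{kj}\le\frac{\pi}{2\ln^2(2\gamma/\eta)}\int_{|E-E_j|\le\gamma}Q_k(E+i\eta)\,dE .$$

Let $T_k$ be nonrandom sets of energies, and let $T_k^+$ be their $\gamma$-neighbourhoods. Combining the last inequality with (18) and (19) gives

$$\sum_k\mathbb E\max_{E_j\in T_k}Z_{kj}\le\frac{2\pi}{\gamma\ln^2(2\gamma/\eta)}\left[\sum_k|T_k^+|+4\kappa\frac{\gamma^2}{\eta^2}\Big|\bigcup_kT_k^+\Big|\right]. \tag{20}$$

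The choice $T_k=J$ and $\eta=2\gamma\sqrt{\kappa/K}$ proves (5) for $K\ge4\kappa$. For smaller $K$ it is trivial.

To prove (4), we choose $T_k$ to cover the peaks of the mean spectrum. For $0<\tau<1$ put $\eta_1=\gamma/\tau^2$ and

$$M_k(E)=\eta_1\,\mathrm{Im}\,\mathbb EA_k(E+i\eta_1),\qquad T_k=\{E:M_k(E)>\tau\}.$$

The function $M_k$ is a positive combination of Lorentzians of half width $\eta_1+\gamma$. It changes by at most a factor $e$ over a distance $\eta_1$, and its integral is at most $\pi\eta_1$. At distance $r$ from the band it is at most $2\eta_1^2/r^2$. Hence

$$|T_k^+|\le\frac{e\pi\gamma}{\tau^3},\qquad \Big|\bigcup_kT_k^+\Big|\le\frac{5(W+\gamma)}{\tau^3}.$$

With $\eta=2\gamma/\sqrt\Lambda$, the right side of (20) is at most $112\pi K/(\tau^3\ln^2\Lambda)$.

Let $Y_k$ be the weight of the strongest line outside $T_k$. Within a distance $\eta_1$ of that line, $\eta_1\mathrm{Im}A_k(E+i\eta_1)\ge Y_k/2$, while $M_k\le e\tau$. Using (11) at broadening $\eta_1$,

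$$\frac2{\eta_1}\,\mathbb E\Big(\frac{Y_k}2-e\tau\Big)_+^2\le\int\mathbb E|A_k-\mathbb EA_k|^2\,dE\le\frac{\pi\gamma}{\eta_1^2}=\frac{\pi\tau^2}{\eta_1}.$$

It follows that $\mathbb EY_k\le8\tau$. The left side of (4) is therefore at most $8\tau+112\pi/(\tau^3\ln^2\Lambda)$. Taking $\tau=3/\sqrt{\ln\Lambda}$ proves (4) when $\ln\Lambda>9$, and otherwise (4) is trivial.

For a prescribed direction, result iii), write $\|\phi\|_\infty=\max_x|\phi(x)|$ and $\beta=W+4\gamma$. For $E\in J^+$ and $\eta\le\gamma$ we have $\|H_0-\zeta\|\le\beta$. Use (17) for the single pair $b=\phi$ and $g=f=(H_0-\bar\zeta)\phi$, and note that $\|Rf\|=\|\phi\|\le1$. Equations (14), (10) and (11) give

$$\sum_x\mathbb E\frac{|a_x|^2}{\sigma_x''}=\frac1\gamma\,\mathbb E\|UGf\|^2\le\frac{\beta^2}\eta .$$

This holds at every width with $\zeta$ fixed, so the integration that proved (12) applies with $B=\beta^2\|\phi\|_\infty^2$. Thus $\langle f,Gf\rangle$ has variance at most $2B\Gamma^2/\eta^2$, and its mean imaginary part is at most $\Gamma$. By transposition the same is true with $f$ replaced by $f'=(H_0-\zeta)\phi$. Since $2i\Gamma\phi=f-f'$,

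$$\mathrm{Im}A\le\frac{\mathrm{Im}\langle f,Gf\rangle+\mathrm{Im}\langle f',Gf'\rangle}{2\Gamma^2},\qquad \mathbb E(\mathrm{Im}A)^2\le\frac{1+2B/\eta^2}{\gamma^2}.$$

Also $\sum_{E_j\in J}Z_j^2\le2\eta\int_{J^+}(\mathrm{Im}A)^2dE$, and $|J^+|=3\gamma$. The choice $\eta=\sqrt B$ proves (8), which is trivial if $\sqrt B>\gamma$.

For result iv), let $J$ be the interval of length $\Delta_k$ centred at $\epsilon_k$. Let $n$ be the number of levels of $H$ in $J$, and let $w=\sum_{E_j\in J}Z_{kj}$. Every line except the strongest has $Z_{kj}\le1-Z_{kj}$, so

$$\max_jZ_{kj}\ge w-(n-w).$$

By (2), $\mathbb Ew\ge1-4\gamma/\pi\Delta_k$. The difference $n-w$ is the weight in $J$ of all the other clean states. Each of these is at least $\Delta_k$ away from $\epsilon_k$, and contributes on average at most $4\gamma\Delta_k/[\pi(\epsilon_k-\epsilon_{k'})^2]$. Hence $\mathbb E(n-w)\le4\gamma/\pi\Delta_k$, and (9) follows.

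This also shows that (8) has the best threshold possible for one prescribed state and general $H_0$. For $H_0=W\phi\phi^\dagger$ with $\phi$ uniform, $\Delta=W/\sqrt{N-1}$. The peak is then a single state for $\gamma\ll W/\sqrt N$, whereas (8) makes it a bunch for $\gamma\gg W/\sqrt N$.

We can now compare films, wires and dots. Consider a box confined in $d$ directions, with side $L$ and nearest-neighbour hopping $t$. Its eigenstates are products of sines, so $\kappa\le2^d$. Away from the band edges, its transverse quantum-well levels are separated by about $t/L$.

For a film, $d=1$, this gives $\Delta_k\ge ct/L$ with $c$ independent of $L$. By (9), the condition $\gamma\ll t/L$ for well resolved peaks also makes each peak a single state. For a wire or a dot, (6) applied to the whole band bounds the mean of $P_k$ by a constant times $(t/\gamma L^d)^{1/2}$. There is consequently a range

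$$t/L^d\ll\gamma\ll t/L\qquad(d=2,3) \tag{21}$$

in which the quantum-well peaks are sharp and yet almost all of them are bunches. When $\gamma$ is a fixed fraction of $t/L$, a typical peak contains at least of order $L^{1/2}$ states in a wire and of order $L$ states in a dot.

The exceptions are few. Applying (6) to the exceptional states themselves shows that at most $25\kappa/\delta^2$ states in any cell can have $P_k\ge\delta$, however large the deposit. In a dot, (8) excludes exceptions altogether once $\gamma\gg t/L^{3/2}$, including at normal emission. The bounds (6) and (7) hold for any dispersion with the same eigenstates, which enters only through the level counts.

The triangular cross section used in Ref. [3] for Ag on GaAs(110) consists of the square-lattice sites with $x_2\ge1$ and $|x_1|+x_2\le n$. It has $N=n^2$ atoms, of which $N_b=2n-1$ form the base. Its spectrum is known from work on Aztec diamonds [15]. Put $M=2n+2$, $r=x_1+x_2+n+1$ and $s=x_1-x_2+n+1$. Then

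$$\varphi_{lm}=\frac{\sqrt8}{M}\left[\sin\frac{\pi lr}M\sin\frac{\pi ms}M-\sin\frac{\pi mr}M\sin\frac{\pi ls}M\right],\qquad \epsilon_{lm}=-4t\cos\frac{\pi l}M\cos\frac{\pi m}M , \tag{22}$$

with $1\le l<m$ and $l+m<M$.

These $n^2$ functions vanish on the three bounding lines. They are orthonormal by the orthogonality of sines on $1\le r,s<M$, because multiplication by $(-1)^{r+s}$ sends $(l,m)$ to $(M-l,M-m)$. Since $|\varphi_{lm}|^2\le32/M^2$, we may take $\kappa=8$, and (6) gives

$$\frac1N\sum_{l,m}P_{lm}\le\frac{16}{N_b+1}\left[2\Big(1+\frac{8t}{\pi\gamma}\Big)\right]^{1/2}. \tag{23}$$

Almost all peaks are therefore bunches as soon as $\gamma\gg t/N_b^2$. This scale lies a factor of order $N_b$ below the peak separation fitted in Ref. [3].

A short escape depth makes the outgoing wave a superposition $\phi=\sum_kc_k\varphi_k$, and each peak then has a small total weight. Let $S$ be the set of clean states that produce the peak in an interval $J$. Let $\nu_k(J)$ be the weight in $J$ of a normalized Lorentzian of half width $\gamma$ centred at $\epsilon_k$. Split $\phi$ into its parts inside and outside $S$. The Schwarz inequality for the first part and (2) for the second give

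$$\mathbb E\max_{E_j\in J}Z_j\le2\Big(\sum_{k\in S}|c_k|^2\Big)\sum_{k\in S}\sqrt{P_k}+2\sum_{k\notin S}|c_k|^2\,\nu_k(J). \tag{24}$$

The last term is twice the mean background from the other peaks. So, at any escape depth, a resolved peak produced by a bounded number of clean states is a bunch whenever their $P_k$ are small.

Some limits of these results should be noted. The proofs use Lorentzian disorder on every site, although any further bounded independent disorder can be included in $H_0$ in i) and iii). The constants are too large to give useful numbers for clusters of a few hundred atoms. The thresholds in (4) and (8) are optimal, but we do not claim that the rates are. Random matrix arguments [6] suggest $P_k\sim1/K$ in place of the $K^{-1/2}$ proved here.

To conclude, the character of a quantum-size peak is governed by the number of levels within its width. A well resolved peak of a film covers less than one level spacing and is a single state. In wires and dots there is a wide range of disorder in which the peaks stay sharp but split into many states. The onset of this splitting at $\gamma\gg W/N$ holds for every shape and band structure, and in boxes and triangular clusters only a bounded number of single-state peaks per linewidth can survive.

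---

[1] T.-C. Chiang, Surf. Sci. Rep. **39**, 181 (2000).

[2] D. A. Evans, M. Alonso, R. Cimino and K. Horn, Phys. Rev. Lett. **70**, 3483 (1993).

[3] V. Gasparian, E. Louis and J. A. Vergés, arXiv:cond-mat/9511111.

[4] Z. Li and M. Zworski, *Bouncing-ball modes in ergodic billiards*, arXiv:2609.36501.

[5] A. Altland and Y. Gefen, Phys. Rev. Lett. **71**, 3339 (1993).

[6] Ph. Jacquod and D. L. Shepelyansky, Phys. Rev. Lett. **75**, 3501 (1995).

[7] P. von Soosten and S. Warzel, Lett. Math. Phys. **109**, 905 (2019).

[8] L. Benigni, Ann. Inst. H. Poincaré Probab. Stat. **56**, 2822 (2020).

[9] G. Cipolloni, L. Erdős and J. Henheik, *On a Rosenzweig-Porter-type model*, arXiv:2607.02446.

[10] A. Black, R. Drogin and F. Hernández, *Self-consistent equations and quantum diffusion for the Anderson model*, preprint (2025).

[11] *Delocalization and Bulk Universality for Finite-Volume Anderson Models at Weak Disorder*, arXiv:2612.36895.

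[12] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[13] C. Sabot, *On a strange similarity between the $H^{2|2}$-model and the Anderson model with Cauchy potential*, arXiv:2611.27863.

[14] N. Bansal, M. Sinha and R. de Wolf, *Influence in completely bounded block-multilinear forms and classical simulation of quantum algorithms*, Proc. 37th Computational Complexity Conference (2022).

[15] D. E. Knuth, J. Algebraic Combin. **6**, 253 (1997); M. Ciucu, J. Algebraic Combin. **27**, 493 (2008).
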